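\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\B{\mathfrak B}\def\H{\mathrm H}\def\h{\check{\mathrm H}}
\def\SU{\mathrm{SU}}

\title{Non-Abelian Gerbes and the Homotopy 2-Types\\ of Projective Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homotopy 2-types of smooth projective varieties, and of compact K\"ahler manifolds, with finite fundamental group. The only restrictions are that the second homotopy group is finitely generated and has an invariant element of infinite order. Every Postnikov invariant occurs, already in complex dimension three. This is the analogue for 2-groups of the theorem of Godeaux and Serre. It rests on a further description of non-abelian gerbes: a discrete 2-group of finite type is the fundamental 2-group of a compact Lie group, and its gerbes are lifting gerbes of principal bundles.

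\medskip\noindent\textbf{MSC 2020}: Primary 14F35; Secondary 55R65, 53C08, 32Q55.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group. Two classical facts place $G$-bundles inside finite-dimensional geometry:
\begin{enumerate}
\item[(1)] $G$ is a compact Lie group, so that $G$-bundles can be studied through unitary representations.
\item[(2)] $G$ is the fundamental group of a smooth projective variety. This is the theorem of Godeaux and Serre \cite{Ser58}; it says that K\"ahler geometry puts no restriction on finite homotopy 1-types.
\end{enumerate}

In this article we replace $G$ by a discrete 2-group $\Gamma$, and bundles by gerbes. Up to equivalence, $\Gamma$ is a triple $(G,A,\kappa)$ of a group $G$, a $G$-module $A$ and a class $\kappa\in\H^3(G,A)$. Every connected space has such a \emph{fundamental 2-group}, formed by $\pi_1$, $\pi_2$ and the first Postnikov invariant. We say that $\Gamma$ is \emph{of finite type} if $G$ is finite and $A$ is finitely generated.

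Nikolaus and Waldorf \cite{NW13} identify four versions of $\Gamma$-gerbes: \v Cech cocycles, classifying maps, bundle gerbes and principal 2-bundles. The target $\B|\Gamma|$ of the classifying maps is in general infinite-dimensional. We ask whether it can be replaced by the classifying space of a compact Lie group, as in (1), or by a projective variety, as in (2), without changing the 2-group. Our main result is the following.

\begin{main}\label{A}
Let $\Gamma=(G,A,\kappa)$ be a non-trivial 2-group with $G$ finite. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Gamma$ is the fundamental 2-group of a compact K\"ahler manifold.
\item[(b)] $\Gamma$ is the fundamental 2-group of a smooth complex projective threefold.
\item[(c)] $A$ is finitely generated and the subgroup $A^G$ of invariants is infinite.
\end{enumerate}
\end{main}

Thus the K\"ahler class is the only constraint. The torsion of $\pi_2$, the integral representation of $\pi_1$ on it, and the Postnikov invariant are otherwise arbitrary. Dimension three is optimal.

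For infinite fundamental groups, Hodge theory restricts the action of $\pi_1$ on $\pi_2$ \cite{KPT08}, and there is no such simple answer. We prove an existence theorem. It applies, for example, to lattices of abelian varieties, to products of surface groups, and to the orbifold groups of their quotients by finite groups.

\begin{main}\label{B}
Let $\pi$ be a group that is good in the sense of Serre, acting holomorphically on a 2-connected complex manifold $D$. Suppose that a subgroup of finite index acts freely and properly, with projective quotient. Let $A$ be a finitely generated abelian group on which $\pi$ acts through a finite group, and let $\kappa\in\H^3(\pi,A)$ be a torsion class. If $\dim_\C D\geq3$ or $A^\pi$ is infinite, then $(\pi,A,\kappa)$ is the fundamental 2-group of a smooth projective threefold.
\end{main}

Both theorems are deduced from the analogue of (1).

\begin{main}\label{C}
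Let $\Gamma$ be a discrete 2-group of finite type, and let $n\geq0$. There is a compact Lie group $K$ such that $\B K$ has fundamental 2-group $\Gamma$, and such that every $\Gamma$-gerbe over a manifold of dimension at most $n$ is the lifting gerbe of a principal $K$-bundle.
\end{main}

Continuing the numbering of \cite{NW13}, we obtain two more ways to present a gerbe:
\begin{description}
\item[\normalfont Version V:] \emph{Principal bundles for a compact Lie group} (Theorem \ref{C}).
\item[\normalfont Version VI:] \emph{Maps to a smooth projective variety} whose fundamental 2-group is $\Gamma$. This requires $A^G$ to be infinite (Corollary \ref{co:versal}).
\end{description}
Unlike Versions I to IV, these presentations are not unique over manifolds of dimension greater than three.

The closest earlier work is the following.
\begin{itemize}
\item Atiyah and Hirzebruch \cite{AH62} approximate $\B G\times\C\mathrm P^\infty$ by projective varieties. The extension to reductive groups is due to Totaro \cite{Tot99} and Ekedahl \cite{Eke09}; see also \cite{ABM21}. Section \ref{sec:approx} uses their method. The modification needed here is to avoid the factor $\C\mathrm P^\infty$, which would change $\pi_2$.
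\item The Postnikov invariant of a disconnected topological group was studied by Taylor \cite{Tay54} and by Brown and Mucuk \cite{BM94}. To prescribe it we shift dimensions, in the manner of Eilenberg and Mac\,Lane \cite{EM47}, inside the centre of a compact group.
\item For $G=1$ and $A$ cyclic, Theorem \ref{C} is essentially Serre's theorem on the Brauer group of a finite complex \cite[Th\'eor\`eme 1.6]{Gro68}. Our lifting argument follows his.
\end{itemize}

Our results stop at 2-types. We do not decide whether a higher homotopy type with finite homotopy groups, multiplied by $\C\mathrm P^\infty$, can be approximated by smooth projective varieties, and we do not give a classification for general K\"ahler groups.

Section \ref{sec:prelim} collects the results that we quote. Sections \ref{sec:V} and \ref{sec:VI} treat Versions V and VI, and the first of them contains the proof of Theorem \ref{C}. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:class}.

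\section{Preliminaries}\label{sec:prelim}

The material of this section is known. Varieties are complex and carry the analytic topology. Varieties and K\"ahler manifolds are connected, and their dimensions are complex dimensions. A map is \emph{$e$-connected} if it is bijective on $\pi_i$ for $i<e$ and surjective on $\pi_e$. We write $X_{hL}$ for the Borel construction of an action of $L$ on $X$. Fibre products of spaces are homotopy fibre products.

\subsection{2-Groups and 2-Types}

We describe 2-groups by crossed modules $t:H_1\to H_0$. Put $G:=\operatorname{coker}t$ and $A:=\ker t$. Choose a section $s:G\to H_0$, and elements $b(g,h)\in H_1$ with $t(b(g,h))=s(g)s(h)s(gh)^{-1}$. Then
\begin{equation}\label{eq:kappa}
(g,h,l)\mapsto {}^{s(g)}b(h,l)\cdot b(g,hl)\cdot b(gh,l)^{-1}\cdot b(g,h)^{-1}
\end{equation}
is a cocycle with values in $A$. We denote its class by $\kappa\in\H^3(G,A)$.

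\begin{theorem}[\cite{MW50}]\label{th:MW}
For a discrete 2-group $\Gamma$, the space $\B|\Gamma|$ has $\pi_1=G$, $\pi_2=A$, no higher homotopy groups, and Postnikov invariant $\kappa$. Connected 2-types are classified by the isomorphism classes of triples $(G,A,\kappa)$.
\end{theorem}

The \emph{fundamental 2-group} of a connected space $Y$ is the 2-group $\Gamma$ for which $\B|\Gamma|$ is the second Postnikov section of $Y$. It is preserved by 3-connected maps.

A Lie 2-group is \emph{smoothly separable} if its set of isomorphism classes of objects is a manifold and the projection onto it is a submersion. This holds for all Lie 2-groups below, where that set is discrete.

\begin{theorem}[{\cite[Theorem 4.6]{NW13}, \cite{BS09}}]\label{th:NW}
If $\Gamma$ is a smoothly separable Lie 2-group and $M$ is a smooth manifold, then the set $\h^1(M,\Gamma)$ of isomorphism classes of $\Gamma$-gerbes is in natural bijection with $[M,\B|\Gamma|]$.
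\end{theorem}

\subsection{The Fundamental 2-Group of a Lie Group}

Let $K$ be a Lie group, and let $\tilde K^\circ$ be the universal cover of its identity component $K^\circ$. The projection $\tilde K^\circ\to K$ and the lift of the conjugation action form a smooth crossed module. We denote the corresponding Lie 2-group by $\Pi_K$.

\begin{lemma}\label{lem:Pi}
The map $\B K\to\B|\Pi_K|$ is the second Postnikov section of $\B K$, and it is 4-connected. The Postnikov invariant is the class \eqref{eq:kappa} of the crossed module $\tilde K^\circ\to K$.
\end{lemma}

\begin{proof}
The space $|\Pi_K|$ is the Borel construction of the action of $\tilde K^\circ$ on $K$. This action is transitive on each component, with discrete stabilizer $\pi_1K$. Hence $\B|\Pi_K|$ is a 2-type, and the map from $\B K$ is bijective on $\pi_1$ and $\pi_2$. It is 4-connected because $\pi_3\B K=\pi_2K=0$.

Let $\Pi_K^\delta$ be the same crossed module with the discrete topology. The map $\B|\Pi_K^\delta|\to\B|\Pi_K|$ is bijective on all homotopy groups, so Theorem \ref{th:MW} gives the last claim.
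\end{proof}

\begin{definition}
The \emph{lifting gerbe} of a principal $K$-bundle over $M$ is the $\Pi_K$-gerbe classified by $M\to\B K\to\B|\Pi_K|$.
\end{definition}

For $K=\mathrm{PU}(N)$ this is the usual obstruction to lifting the structure group to $\SU(N)$.

\subsection{Quotients and Linear Sections}

Let a reductive group act on an irreducible affine variety $Z$, and let $\theta$ be a character. Let $R_j$ be the space of regular functions $F$ with $F(gz)=\theta(g)^jF(z)$, and put $Y:=\operatorname{Proj}\bigoplus_{j\geq0}R_j$. A point of $Z$ is \emph{semistable} if some $F\in R_j$ with $j>0$ is non-zero there.

\begin{theorem}[\cite{MFK94}, \cite{Lun73}]\label{th:GIT}
Suppose $R_0=\C$. Then $Y$ is projective, and the semistable locus maps onto $Y$. For $F\in R_j$ with $j>0$, the preimage of the open set $Y_F$ is $Z_F=\{F\neq0\}$. If $Z_F$ is smooth and the action on it is free, then $Y_F$ is smooth and $Z_F\to Y_F$ is a principal bundle.
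\end{theorem}

\begin{theorem}[{\cite[Part II, Section 1.2]{GM88}}]\label{th:Lef}
Let $Y^\circ$ be a smooth, connected, locally closed subvariety of a projective space, and let $1\leq e\leq\dim Y^\circ$. For a general linear subspace $\Lambda$ of codimension $\dim Y^\circ-e$, the intersection $Y^\circ\cap\Lambda$ is smooth of dimension $e$, and its inclusion into $Y^\circ$ is $e$-connected.
\end{theorem}

\section{Version V: Principal Bundles for Compact Lie Groups}\label{sec:V}

In this section $\Gamma=(G,A,\kappa)$ is a discrete 2-group of finite type, and $T:=\B|\Gamma|$.

\subsection{Construction of the Groups}\label{sec:construction}

We embed $A$ into a cohomologically trivial module, and realize that module inside the centre of a simply connected Lie group.

Choose integers $N_0\geq2$ and $r\geq1$ and a homomorphism of abelian groups $f:A\to\mu_{N_0}^r$ that is injective on the torsion subgroup. Here $\mu_{N_0}$ is the group of $N_0$-th roots of unity. We put
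\begin{equation*}
V:=A\otimes\R,\qquad I:=\mathrm{Map}(G,\mu_{N_0}^r),\qquad C:=V\times I,
\end{equation*}
where $G$ acts on $I$ by $(g\varphi)(h)=\varphi(g^{-1}h)$. The homomorphism
\begin{equation*}
A\to C:\quad a\mapsto\big(a\otimes1,\ h\mapsto f(h^{-1}a)\big)
\end{equation*}
is $G$-equivariant and injective. Its image is discrete and cocompact, and we identify $A$ with it.

The module $V$ is a real vector space and $I$ is coinduced. Hence $\H^q(G,C)=0$ for $q>0$, and the connecting homomorphism
\begin{equation*}
\delta:\H^2(G,C/A)\to\H^3(G,A)
\end{equation*}
is bijective. We fix a normalized cocycle $c:G\times G\to C/A$ with $\delta[c]=\kappa$.

Let $N$ be a multiple of $N_0$, and let $S_N:=\mathrm{Map}(G,\SU(N)^r)$, with $G$ acting as on $I$. Scalar matrices embed $I$ equivariantly into the centre of $S_N$. Therefore $A\subset C$ is a discrete, central, $G$-stable subgroup of $V\times S_N$, and
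\begin{equation*}
K_N^\circ:=(V\times S_N)/A
\end{equation*}
is a compact connected Lie group with an action of $G$. Its centre contains $C/A$. We define $K_N:=K_N^\circ\times G$ with the product
\begin{equation}\label{eq:product}
(x,g)\cdot(y,h):=\big(x\cdot{}^gy\cdot c(g,h),\ gh\big).
\end{equation}
This product is associative because $c$ is a cocycle with central values. So $K_N$ is a compact Lie group.

\begin{proposition}\label{prop:K}
The fundamental 2-group of $\B K_N$ is $\Gamma$. If $A^G$ is infinite, then the centre of $K_N$ has positive dimension.
\end{proposition}

\begin{proof}
We have $\pi_0K_N=G$. The group $V\times S_N$ is simply connected, so it is the universal cover of $K_N^\circ$, and $\pi_1K_N=A$. By \eqref{eq:product}, conjugation with $s(g):=(1,g)$ is the given action of $g$ on $K_N^\circ$. In particular, it induces the given action on $A$.

Moreover, $s(g)s(h)s(gh)^{-1}=c(g,h)$. We may thus take for $b$ in \eqref{eq:kappa} a lift of $c$ to $C$. Then \eqref{eq:kappa} is the coboundary of $b$, whose class is $\delta[c]=\kappa$. Lemma \ref{lem:Pi} gives the first claim.

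If $A^G$ is infinite, then $V^G\neq0$. The image of $V^G$ commutes with $K_N^\circ$ and with every $s(g)$, and so is central.
\end{proof}

\subsection{Every Gerbe is a Lifting Gerbe}

The block diagonal embedding $\SU(N)\to\SU(Nm)$, $x\mapsto\mathrm{diag}(x,\dots,x)$, preserves scalars. It therefore induces a homomorphism
\begin{equation*}
\sigma_m:K_N\to K_{Nm}
\end{equation*}
that is the identity on $G$ and on $A$. By Lemma \ref{lem:Pi} it induces an equivalence of second Postnikov sections. We can thus regard $\B K_N\to\B K_{Nm}$ as a map of fibrations over $T$.

Let $F_N$ be the fibre of $\B K_N\to T$. It is 3-connected, and $\pi_jF_N=\pi_{j-1}S_N$. For $4\leq j\leq2N$, Bott periodicity gives isomorphisms of $G$-modules
\begin{equation}\label{eq:bott}
\pi_jF_N\cong\begin{cases}\Z[G]^r&\text{for $j$ even,}\\ 0&\text{for $j$ odd.}\end{cases}
\end{equation}
Block sum induces addition on homotopy groups. Hence, under \eqref{eq:bott}, the map $\sigma_m$ induces multiplication by $m$.

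\begin{proposition}\label{prop:section}
For every $n$ there is an $N$ such that $\B K_N\to T$ has a section over the $n$-skeleton of $T$.
\end{proposition}

\begin{proof}
We consider only $N\geq n$, and we extend a section skeleton by skeleton, enlarging $N$ on the way. There is a section over the 4-skeleton, since $F_N$ is 3-connected.

Suppose a section is given over the $j$-skeleton, with $4\leq j<n$. The obstruction to extending it over the $(j+1)$-skeleton, after changing it on the $j$-cells, is a class
\begin{equation*}
o\in\H^{j+1}(T,\pi_jF_N).
\end{equation*}
It vanishes if $j$ is odd. If $j$ is even, then \eqref{eq:bott} and Shapiro's lemma identify this group with $\H^{j+1}(K(A,2),\Z)^r$, because $K(A,2)$ is the universal cover of $T$. The cohomology of $K(A,2)$ is finitely generated in each degree, and rationally it lies in even degrees. So $o$ has finite order, say $m$.

Now compose the section with $\sigma_m$. By naturality, the obstruction class of the new section is $m\cdot o=0$.
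\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $K:=K_N$ with $N$ as in Proposition \ref{prop:section}. By Proposition \ref{prop:K}, $\B|\Pi_K|\simeq T$, so Theorem \ref{th:NW} identifies $\Pi_K$-gerbes with $\Gamma$-gerbes. If $\dim M\leq n$, the classifying map $M\to T$ of a gerbe can be deformed into the $n$-skeleton. It then lifts to $\B K$.
\end{proof}

\begin{remark}
Since $\B K\to T$ is 4-connected, the map $\h^1(M,K)\to\h^1(M,\Gamma)$ is a bijection if $\dim M\leq3$.
\end{remark}

\section{Version VI: Maps to Projective Varieties}\label{sec:VI}

\subsection{Approximation of Borel Constructions}\label{sec:approx}

The next proposition has two cases. In the first one the polarization comes from a given variety, and in the second one it comes from the centre of the group. In neither case does it add a summand to $\pi_2$.

\begin{proposition}\label{prop:approx}
Let a finite group $G$ act on a smooth projective variety $X$ of dimension $d\geq0$. Let $L$ be a complex reductive group acting on $X$ through a homomorphism $L\to G$, and let $e\geq1$. Suppose that
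\begin{enumerate}
\item[(a)] $e\leq d$, or
\item[(b)] the centre of $L$ has positive dimension.
\end{enumerate}
Then there is a smooth projective variety $X'$ of dimension $e$ with an $e$-connected map $X'\to X_{hL}$.
\end{proposition}

\begin{proof}
Choose a $G$-equivariant embedding of $X$ into the projective space of a representation. Let $Z$ be the affine cone over $X$, and $Z^\circ:=Z\setminus\{0\}$. Then $Z^\circ\to X$ is a principal $\C^*$-bundle.

\emph{Step 1: a representation.} Let $U_0$ be a faithful representation of $L$. We define another faithful representation $U$, and write $u:=\dim U$ and $\chi:=\det U$.

In case (a) we put $U:=U_0\oplus U_0^*\oplus\C$, so that $\chi=1$.

In case (b) there is a non-trivial central homomorphism $\lambda:\C^*\to L$. It acts with a non-zero weight on some irreducible summand of $U_0$. The determinant of that summand, or its inverse, is a character $\chi_0$ on which $\lambda$ has positive weight. We put $U:=(U_0\otimes\chi_0^a)\oplus\chi_0$, with $a$ so large that all weights of $\lambda$ on $U$ are positive.

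Choose $n$ with $n-u-\dim L>e$. Let $W:=\mathrm{Hom}(\C^n,U)$, and let $W^\circ\subset W$ be the set of surjective maps. The complement of $W^\circ$ has codimension $n-u+1$. The space $W^\circ$ is homotopy equivalent to a Stiefel manifold, and is $2(n-u)$-connected.

\emph{Step 2: a projective quotient.} The group $\hat L:=L\times\C^*$ acts on $Z\times W$ by
\begin{equation*}
(g,t)\cdot(z,w):=\begin{cases}(t\,gz,\ t\,gw)&\text{in case (a),}\\ (t\,gz,\ gw)&\text{in case (b).}\end{cases}
\end{equation*}
We use the character $\theta(g,t):=\chi(g)\,t$. All $\hat L$-invariant functions are constant. In case (a) this holds because $\C^*$ contracts $Z\times W$ to the origin. In case (b), $\C^*$ contracts $Z$ and $\lambda$ contracts $W$. By Theorem \ref{th:GIT} we obtain an irreducible projective variety $Y$.

The action on $Z^\circ\times W^\circ$ is free. Indeed, suppose $(g,t)$ fixes a point $(z,w)$ of this set. In case (a), the surjectivity of $w$ shows that $tg$ acts trivially on $U$. The trivial summand gives $t=1$, and then $g=1$. In case (b), the surjectivity of $w$ gives $g=1$, and then $z\neq0$ gives $t=1$.

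Let $(z,w)\in Z^\circ\times W^\circ$. Choose a linear form that vanishes nowhere on the orbit $Gz$, and let $s$ be the product of its $G$-translates. It is a $G$-invariant function of degree $|G|$ on $Z$. Choose a maximal minor $f$ with $f(w)\neq0$; it satisfies $f(gw)=\chi(g)f(w)$. Put
\begin{equation*}
F:=sf\ \text{ in case (a)},\qquad F:=sf^{|G|}\ \text{ in case (b)}.
\end{equation*}
Then $F$ transforms with a positive power of $\theta$, and $(z,w)\in\{F\neq0\}\subset Z^\circ\times W^\circ$. By Theorem \ref{th:GIT}, the sets $Y_F$ form a smooth open subset
\begin{equation*}
Y^\circ=(Z^\circ\times W^\circ)/\hat L\ \subset\ Y,
\end{equation*}
over which $Z^\circ\times W^\circ$ is a principal $\hat L$-bundle. In particular,
\begin{equation*}
\dim Y=d+nu-\dim L.
\end{equation*}

\emph{Step 3: the boundary.} We claim that $Y\setminus Y^\circ$ has codimension greater than $e$. This set is the image of the semistable points in $Z\times(W\setminus W^\circ)$ and in $\{0\}\times W$.

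The first of these sets has dimension $d+nu-(n-u)$. Hence its image has codimension at least $n-u-\dim L>e$.

In case (b), the second set contains no semistable point, because a function that transforms with $\theta^j$ is homogeneous of degree $j$ in $z$. In case (a), its image is $\operatorname{Proj}\C[W]^L$. The general orbit in $W$ is free, so this variety has dimension at most $nu-\dim L-1$. Its codimension in $Y$ is therefore at least $d+1>e$.

\emph{Step 4: a linear section.} Embed $Y$ into a projective space, and let $X'$ be a general linear section of dimension $e$. It is projective, and by Step 3 it is contained in $Y^\circ$. By Theorem \ref{th:Lef} it is smooth, and $X'\to Y^\circ$ is $e$-connected. Finally, the map
\begin{equation*}
Y^\circ\simeq(Z^\circ\times W^\circ)_{h\hat L}\longrightarrow(Z^\circ)_{h\hat L}\simeq X_{hL}
\end{equation*}
has fibre $W^\circ$. So it is $e$-connected as well.
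\end{proof}

\begin{remark}\label{rem:ample}
Suppose that $X$ is a point and that we are in case (b). The proof then works with any faithful representation $U$ on which $\lambda$ has only positive weights, and $Y^\circ=W^\circ/L$. The line bundle on $X'$ associated to $\chi=\det U$ is ample, since a power of it is the restriction of an ample line bundle $\mathcal O_Y(m)$.
\end{remark}

\subsection{Realization of 2-Types}

\begin{theorem}\label{th:real}
Let a finite group $G$ act on a smooth projective variety $X$. Let $\Gamma=(G,A,\kappa)$ be a 2-group of finite type, and let $e\geq3$. Suppose that $\dim X\geq e$ or that $A^G$ is infinite. Then there is a smooth projective variety $X'$ of dimension $e$ with a $\min(e,4)$-connected map
\begin{equation*}
X'\to X_{hG}\times_{\B G}\B|\Gamma|.
\end{equation*}
\end{theorem}

\begin{proof}
Let $K$ be one of the groups of Section \ref{sec:construction}, and let $L$ be its complexification. Then $L$ is reductive, the inclusion $K\to L$ is a homotopy equivalence, and $L$ acts on $X$ through $\pi_0L=G$. If $A^G$ is infinite, the centre of $L$ has positive dimension by Proposition \ref{prop:K}.

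In either case Proposition \ref{prop:approx} provides an $e$-connected map from a smooth projective variety $X'$ of dimension $e$ to
\begin{equation*}
X_{hL}\simeq X_{hG}\times_{\B G}\B K.
\end{equation*}
By Lemma \ref{lem:Pi} and Proposition \ref{prop:K}, there is a 4-connected map $\B K\to\B|\Gamma|$ over $\B G$. Its base change to $X_{hG}$ is again 4-connected.
\end{proof}

A variety with fundamental 2-group $\Gamma$ carries a tautological $\Gamma$-gerbe, classified by its map to $\B|\Gamma|$. This gerbe can be made to represent all others in a given range of dimensions.

\begin{corollary}\label{co:versal}
Let $\Gamma$ be of finite type with $A^G$ infinite, and let $n\geq3$. There is a smooth projective variety $X'$ of dimension $n$ with fundamental 2-group $\Gamma$, such that every $\Gamma$-gerbe over a manifold of real dimension at most $n$ is a pullback of the tautological gerbe.
\end{corollary}

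\begin{proof}
In the previous proof take $X$ to be a point, $e=n$, and $K=K_N$ with $N$ as in Proposition \ref{prop:section}. A classifying map $M\to\B|\Gamma|$ lifts to $\B K$. It lifts further to $X'$, because $X'\to\B K$ is $n$-connected.
\end{proof}

\section{Fundamental 2-Groups of K\"ahler Manifolds}\label{sec:class}

\subsection{Finite Fundamental Groups}

\begin{proof}[Proof of Theorem \ref{A}]
The implication from (c) to (b) is Theorem \ref{th:real}, with $X$ a point and $e=3$. The implication from (b) to (a) is clear.

Suppose (a) holds for a K\"ahler manifold $X$. It is not a point, since $\Gamma$ is non-trivial. The universal cover $\tilde X$ is compact, so $A=\H_2(\tilde X,\Z)$ is finitely generated. The pullback of the K\"ahler class is a non-zero $G$-invariant element of $\H^2(\tilde X,\R)=\mathrm{Hom}(A,\R)$. Representations of $G$ over $\R$ are semisimple, so $(A\otimes\R)^G=A^G\otimes\R$ is non-zero. Hence $A^G$ is infinite.
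\end{proof}

\begin{remark}
A curve or a surface with finite fundamental group has torsion-free $\pi_2$, by Poincar\'e duality on the universal cover. So dimension three in Theorem \ref{A} cannot be lowered. It can be raised at will: in every dimension $e\geq4$, Theorem \ref{th:real} gives a variety with fundamental 2-group $\Gamma$ and $\pi_3=0$.
\end{remark}

The condition on $A^G$ disappears when we pass to the circle bundle of a polarization.

\begin{corollary}
Every discrete 2-group of finite type is the fundamental 2-group of a closed Sasakian manifold of real dimension seven.
\end{corollary}

\begin{proof}
Let $K$ be as in Proposition \ref{prop:K}, and let $U_0$ be a faithful representation of its complexification $K_\C$. Put $L:=K_\C\times\C^*$, and let $\tau$ be the projection to $\C^*$. We apply Proposition \ref{prop:approx} with $X$ a point, $e=3$, and the faithful representation
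\begin{equation*}
U:=(U_0\oplus U_0^*\oplus\C)\otimes\tau.
\end{equation*}
We get a threefold $X'$ with a 3-connected map to $\B K\times\B\C^*$. Since $\det U=\tau^u$, the line bundle associated to $\tau$ is ample by Remark \ref{rem:ample}. Its circle bundle is therefore Sasakian. This circle bundle is the homotopy fibre of $X'\to\B\C^*$, so it has a 3-connected map to $\B K$.
\end{proof}

\subsection{Infinite Fundamental Groups}

Let $\pi$ be a group, and let $A$ be a $\pi$-module on which $\pi$ acts through a finite group. We put
\begin{equation*}
\H^q_f(\pi,A):=\varinjlim\H^q(\pi/N,A),
\end{equation*}
where $N$ runs over the normal subgroups of finite index that act trivially on $A$. The group $\pi$ is \emph{good} if $\H^q_f(\pi,A)\to\H^q(\pi,A)$ is bijective for all $q$ and all finite $A$. Finitely generated abelian groups and surface groups are good. So are finite products of these, and groups commensurable with such products \cite{Ser97,GJZ08}.

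\begin{lemma}\label{lem:good}
Let $\pi$ be good, and let $A$ be a finitely generated abelian group on which $\pi$ acts through a finite group. Then every torsion class $\kappa\in\H^3(\pi,A)$ comes from $\H^3_f(\pi,A)$.
\end{lemma}

\begin{proof}
Both cohomology theories have long exact sequences, and these are compatible. Let $A_t$ be the torsion subgroup of $A$, and $\bar A:=A/A_t$. The image $\bar\kappa\in\H^3(\pi,\bar A)$ of $\kappa$ is killed by some $m>0$. So it is the Bockstein of a class in $\H^2(\pi,\bar A/m\bar A)$. By goodness, $\bar\kappa$ comes from a class $\bar x\in\H^3_f(\pi,\bar A)$.

The image of $\bar x$ in $\H^4_f(\pi,A_t)=\H^4(\pi,A_t)$ vanishes, because $\bar\kappa$ lifts to $\kappa$. Hence $\bar x$ lifts to a class $x\in\H^3_f(\pi,A)$. The difference between $\kappa$ and the image of $x$ comes from $\H^3(\pi,A_t)=\H^3_f(\pi,A_t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
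By Lemma \ref{lem:good} there is a normal subgroup $N\subset\pi$ of finite index that acts trivially on $A$, such that $\kappa$ is the inflation of a class $\kappa_0\in\H^3(G,A)$, where $G:=\pi/N$. After shrinking $N$ we may assume that it lies in the given subgroup of finite index. Then $X:=D/N$ is a finite unramified cover of a smooth projective variety, and so is smooth and projective. The group $G$ acts on it.

We apply Theorem \ref{th:real} to $X$ and $\Gamma_0:=(G,A,\kappa_0)$, with $e=3$. The map $X_{hG}\simeq D_{h\pi}\to\B\pi$ has fibre $D$, and so is 3-connected. We obtain a smooth projective threefold $X'$ and 3-connected maps
\begin{equation*}
X'\to X_{hG}\times_{\B G}\B|\Gamma_0|\to\B\pi\times_{\B G}\B|\Gamma_0|.
\end{equation*}
The last space is the 2-type with invariants $(\pi,A,\kappa)$.
\end{proof}

For free abelian groups and finite $\pi_2$, Theorem \ref{B} is sharp.

\begin{corollary}
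Let $A$ be a non-zero finite $\Z^b$-module, and let $\kappa\in\H^3(\Z^b,A)$. Then $(\Z^b,A,\kappa)$ is the fundamental 2-group of a compact K\"ahler manifold if and only if $b$ is even and $b\geq6$. In that case it is the fundamental 2-group of a smooth projective threefold.
\end{corollary}

\begin{proof}
If $b=2g\geq6$, we apply Theorem \ref{B} to the universal cover of an abelian variety of dimension $g$.

Conversely, let $X$ be a K\"ahler manifold with this 2-group, and put $\pi:=\Z^b$. The first Betti number is even, say $b=2g$. Since $\pi_2X$ is finite, $\H^2(X,\R)=\H^2(\pi,\R)$. The top power of the K\"ahler class is non-zero, so $\dim X\leq g$.

A point or a curve has $\pi_2=0$ or $\pi_2=\Z$. It remains to exclude $\dim X=g=2$. In that case Poincar\'e duality gives $\pi_2X\cong\H^2(X,\Z[\pi])$, and there is an exact sequence
\begin{equation*}
\H^2(\pi,\Z[\pi])\to\H^2(X,\Z[\pi])\to\mathrm{Hom}_\pi(\pi_2X,\Z[\pi]).
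\end{equation*}
The left group vanishes for $\pi=\Z^4$, and the right group vanishes because $\pi_2X$ is finite. So $A=0$, a contradiction.
\end{proof}

\begin{example}
Take $b=6$, $A=\Z/2$ and $\kappa=x_1x_2x_3$, where $x_1,\dots,x_6$ is a basis of $\H^1(\Z^6,\Z/2)$. We obtain a smooth projective threefold $X$ with $\pi_1X=\Z^6$ and $\pi_2X=\Z/2$. Its Albanese map is an isomorphism on $\pi_1$. Nevertheless $x_1x_2x_3=0$ in $\H^3(X,\Z/2)$, because the Postnikov invariant of a space vanishes on that space.
\end{example}

\begin{thebibliography}{MFK94}

\bibitem[ABM21]{ABM21} B.~Antieau, B.~Bhatt, and A.~Mathew, ``Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$''. \emph{Forum Math. Sigma}, 9:e49, 2021.

\bibitem[AH62]{AH62} M.~F. Atiyah and F.~Hirzebruch, ``Analytic cycles on complex manifolds''. \emph{Topology}, 1:25--45, 1962.

\bibitem[BM94]{BM94} R.~Brown and O.~Mucuk, ``Covering groups of non-connected topological groups revisited''. \emph{Math. Proc. Cambridge Philos. Soc.}, 115:97--110, 1994.

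\bibitem[BS09]{BS09} J.~C. Baez and D.~Stevenson, ``The classifying space of a topological 2-group''. In \emph{Algebraic Topology}, Abel Symposia 4, pages 1--31. Springer, 2009.

\bibitem[Eke09]{Eke09} T.~Ekedahl, ``Approximating classifying spaces by smooth projective varieties''. Preprint, arXiv:0905.1538.

\bibitem[EM47]{EM47} S.~Eilenberg and S.~Mac\,Lane, ``Cohomology theory in abstract groups II''. \emph{Ann. of Math.}, 48:326--341, 1947.

\bibitem[GJZ08]{GJZ08} F.~Grunewald, A.~Jaikin-Zapirain, and P.~A. Zalesskii, ``Cohomological goodness and the profinite completion of Bianchi groups''. \emph{Duke Math. J.}, 144:53--72, 2008.

\bibitem[GM88]{GM88} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}. Springer, 1988.

\bibitem[Gro68]{Gro68} A.~Grothendieck, ``Le groupe de Brauer I''. In \emph{Dix expos\'es sur la cohomologie des sch\'emas}, pages 46--66. North-Holland, 1968.

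\bibitem[KPT08]{KPT08} L.~Katzarkov, T.~Pantev, and B.~To\"en, ``Schematic homotopy types and non-abelian Hodge theory''. \emph{Compos. Math.}, 144:582--632, 2008.

\bibitem[Lun73]{Lun73} D.~Luna, ``Slices \'etales''. \emph{M\'em. Soc. Math. France}, 33:81--105, 1973.

\bibitem[MFK94]{MFK94} D.~Mumford, J.~Fogarty, and F.~Kirwan, \emph{Geometric Invariant Theory}, third edition. Springer, 1994.

\bibitem[MW50]{MW50} S.~Mac\,Lane and J.~H.~C. Whitehead, ``On the 3-type of a complex''. \emph{Proc. Nat. Acad. Sci. USA}, 36:41--48, 1950.

\bibitem[NW13]{NW13} T.~Nikolaus and K.~Waldorf, ``Four equivalent versions of non-abelian gerbes''. \emph{Pacific J. Math.}, 264:355--420, 2013.

\bibitem[Ser58]{Ser58} J.-P. Serre, ``Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$''. In \emph{Symposium internacional de topolog\'ia algebraica}, pages 24--53. Mexico City, 1958.

\bibitem[Ser97]{Ser97} J.-P. Serre, \emph{Galois Cohomology}, Chapter I, \S2.6. Springer, 1997.

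\bibitem[Tay54]{Tay54} R.~L. Taylor, ``Covering groups of nonconnected topological groups''. \emph{Proc. Amer. Math. Soc.}, 5:753--768, 1954.

\bibitem[Tot99]{Tot99} B.~Totaro, ``The Chow ring of a classifying space''. In \emph{Algebraic $K$-Theory}, Proc. Sympos. Pure Math. 67, pages 249--281. AMS, 1999.

\end{thebibliography}
\end{document}
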